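\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xn}{(x_n)_{n\in\mathbb{N}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{Poissonian Correlations of Higher Orders at Restricted Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
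A sequence with Poissonian correlations of order $k$ is known to be uniformly distributed. We determine exactly how far the $k-1$ scales in this hypothesis can be restricted. If $r\gs1$ of the variables of the test functions are confined to $(-S,S)$, then uniform distribution follows if and only if $k\gs 3r+3$ and $S\gs rk/((k-1)\log 4)$. In that case the sequence even has Poissonian correlations of all orders up to $k-r-1$, and this range is optimal. We also show that, for every $k$, it suffices to test the correlations on suitable sets of arbitrarily small volume.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
Consider a sequence $\xn\subseteq[0,1]$ and an integer $k\gs2$. For a bounded function $f$ on $\bR^{k-1}$ with compact support, put
\[
R_k(f,N)=\frac1N\sum_{\substack{i_1,\ldots,i_k\ls N\\ \text{distinct}}}
f\big(N(\!(x_{i_1}-x_{i_2})\!),\ldots,N(\!(x_{i_1}-x_{i_k})\!)\big),
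\]
where $(\!(x)\!)$ is the representative of $x$ modulo $1$ in $(-\frac12,\frac12]$. By a \emph{window} we mean an open set $\Omega\subseteq\bR^{k-1}$. The sequence has \emph{Poissonian $k$-th order correlations on $\Omega$} if
\begin{equation}\label{poisson}
\lim_{N\to\infty}R_k(f,N)=\int f(y)\dd y\qquad\text{for all } f\in C_c(\Omega).
\end{equation}
For $\Omega=\bR^{k-1}$ this is the usual notion, and we then omit the window. We say that $\Omega$ \emph{forces uniform distribution} if every sequence satisfying \eqref{poisson} is uniformly distributed. In this language, the main theorem of Hauke and Zafeiropoulos \cite[Theorem 1.1]{hz} reads as follows.

\begin{thmA}
For every $k\gs2$, the window $\bR^{k-1}$ forces uniform distribution.
\end{thmA}

The case $k=2$ is due to Aistleitner, Lachmann and Pausinger \cite{alp} and to Grepstad and Larcher \cite{gl}. In that case Steinerberger \cite{st} showed that a sufficiently dense discrete set of scales is enough, and Marklof \cite{ma} that an upper bound in \eqref{poisson} is enough. All these results, like the proof of Theorem A, use the correlations on arbitrarily large cubes around the origin. For pairs, large scales are known to be indispensable \cite[Theorem 3]{hzweak}.

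\begin{thmB}
If $k=2$, no window $(-S,S)$ forces uniform distribution.
\end{thmB}

Correlations of order $k$ involve $k-1$ scales, and Theorem B might suggest that each of them must be allowed to be large. Our main result shows that this is true for $k\ls5$ and false for every $k\gs6$. It gives both the exact number of scales that can be bounded and the exact bound.

\begin{theorem}\label{main}
Let $1\ls r\ls k-1$ and $S>0$. The window $(-S,S)^r\times\bR^{k-1-r}$ forces uniform distribution if and only if
\[
k\gs 3r+3\qquad\text{and}\qquad S\gs\frac{rk}{(k-1)\log 4}.
\]
\end{theorem}

For example, when $k\gs6$ Theorem A remains true if one only counts the $k$-tuples whose first two points are less than $1/N$ apart. For $k=6$ the numerator $1$ can be lowered to $6/(5\log4)=0.8656\ldots$, and no further. Theorem \ref{lower} below shows that these hypotheses are strictly weaker than that of Theorem A.

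We deduce Theorem \ref{main} from a statement which covers, in particular, all rectangles centred at the origin with at least one bounded side. Call $U\subseteq\bR^r$ a \emph{base} if it is bounded and open, contains $0$, and satisfies $tU\subseteq U$ for $0<t\ls1$. A \emph{$U$-cluster} in a multiset $P\subseteq\bR$ is a tuple $(p_0,\ldots,p_r)$ of different members of $P$, possibly at equal positions, such that $(p_0-p_1,\ldots,p_0-p_r)\in U$. If there is none, $P$ is \emph{$U$-free}. The \emph{packing constant} $\kappa(U)$ is the supremum of all $c>0$ for which there is a sequence $(y_n)\subseteq[0,1]$ whose first $N$ terms are $\frac cN U$-free for all large $N$.

\begin{theorem}\label{main2}
Let $1\ls r\ls k-1$ and let $U\subseteq\bR^r$ be a base. The window $U\times\bR^{k-1-r}$ forces uniform distribution if and only if
\begin{equation}\label{cond}
k\gs3r+3\qquad\text{and}\qquad\kappa(U)\ls1-\frac1k .
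\end{equation}
\end{theorem}

Theorem \ref{main} follows because $\kappa((-S,S)^r)=r/(S\log4)$. We derive this in Lemma \ref{cube} from a theorem of de Bruijn and Erd\H{o}s \cite{dbe}.

The two conditions in \eqref{cond} have different origins. The first says that a $k$-tuple has room for three disjoint clusters. One cluster places the tuple in the window, and the other two allow us to compute a variance. It follows that, locally, the sequence has either the Poissonian number of clusters or no clusters at all. The second condition excludes the latter alternative: a region without clusters cannot absorb its share of the points as $N$ grows.

\subsection{Consequences for correlations of lower orders}
Implications between correlations of different orders were asked about in \cite[Section 1.5]{hz}, and were obtained for weak correlations in \cite[Theorem 8]{hzweak}. Under \eqref{cond}, the information on the window yields unrestricted Poissonian correlations in a range of orders that we can determine exactly.

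\begin{theorem}\label{lower}
Let $r\gs1$, let $U\subseteq\bR^r$ be a base and suppose that \eqref{cond} holds. Put $\Omega=U\times\bR^{k-1-r}$.
\begin{itemize}
\item[(i)] Every sequence with Poissonian $k$-th order correlations on $\Omega$ has Poissonian $m$-th order correlations for all $2\ls m\ls k-r-1$.
\item[(ii)] There is a sequence with Poissonian $k$-th order correlations on $\Omega$ which does not have Poissonian $m$-th order correlations for any $k-r\ls m\ls k$.
\end{itemize}
\end{theorem}

\subsection{Windows of small volume}
Our last result weakens the hypothesis of Theorem A in another way, which is available for all orders.

\begin{theorem}\label{thin}
Let $k\gs2$ and let $\Omega\subseteq\bR^{k-1}$ be a window.
\begin{itemize}
\item[(i)] If $\Omega$ forces uniform distribution, then $\Omega$ is unbounded and contains $0$.
\item[(ii)] Suppose that $0\in\Omega$ and that, for each $0<c<1$, the set $\bigcup_{c\ls t\ls1}t\Omega$ contains arbitrarily large cubes. Then $\Omega$ forces uniform distribution.
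\end{itemize}
\end{theorem}

If $k=2$, or if $\Omega$ is a union of spheres about $0$ in some norm, then the conditions in (i) imply those in (ii). Such a window therefore forces uniform distribution if and only if it is unbounded and contains $0$. A small ball together with a sequence of very thin shells gives an example of arbitrarily small volume.

\subsection{Notation}
We write $\bT=\bR/\bZ$ and $\{x\}^+=\max(x,0)$. Both $A\ll B$ and $A=\cO(B)$ mean that $|A|\ls CB$, where $C$ may depend on $k$, the window, the sequence and the test functions. Points are always counted with multiplicity, and $\eta(I)$ is the number of points of the multiset $\eta$ in $I$. The symbol $\sum^*$ denotes a sum over tuples of different members of a multiset. For an event $H$ we put $\bE[X;H]=\bE[X\one_H]$. The standard facts on point processes that we use can be found in \cite[Chapters 5, 11 and 12]{dvj}.

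\subsection{Directions for further research}
Two questions are left open.

$\bullet$ Theorem \ref{thin} classifies all windows when $k=2$. For $k\gs3$ we classify only cylinders over a base and unions of spheres. Is there a usable criterion for all convex windows?

$\bullet$ What is $\kappa(U)$ for a rectangle with unequal sides?

\section{Properties of local limits}\label{seclocal}

As in \cite{ma} and \cite{hz}, we look at the sequence from a random point of the circle. Let $u$ be uniformly distributed in $[0,1)$, and consider the random multiset
\[
\eta_N=\{N(x_n+l-u): n\ls N,\ l\in\bZ\}\subseteq\bR .
\]
This is a stationary point process of intensity $1$. If $\Phi$ is a bounded Borel function on $\bR^m$ with compact support and $N$ is large, integration over $u$ gives
\begin{equation}\label{campbell}
\begin{gathered}
\bE\sideset{}{^*}\sum_{p_1,\ldots,p_m\in\eta_N}\Phi(p_1,\ldots,p_m)=R_m(\widetilde\Phi,N),\\
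\text{where }\ \widetilde\Phi(y)=\int_\bR\Phi(t,t-y_1,\ldots,t-y_{m-1})\dd t .
\end{gathered}
\end{equation}
Point processes of bounded intensity form a tight family in the vague topology. Hence every subsequence of $(\eta_N)$ has a further subsequence that converges in distribution. We call the limits the \emph{local limits} of $\xn$. They are stationary, and almost surely have no point at a prescribed position.

In the rest of this section we assume that \eqref{poisson} holds for some window containing $0$.

\begin{lemma}\label{moment}
We have $\bE\,\eta_N(I)^k\ll(1+|I|)^k$, uniformly in $N$ and in the interval $I$. The same bound holds for every local limit.
\end{lemma}

\begin{proof}
Choose $s>0$ such that $B=[-s,s]^{k-1}$ lies in the window. Then $R_k(\one_B,N)$ is bounded. By \eqref{campbell}, the $k$-th factorial moment of $\eta_N([0,s])$ is at most $sR_k(\one_B,N)$ for large $N$. Since
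\begin{equation}\label{falling}
n^k\ls k^k\big(1+n(n-1)\cdots(n-k+1)\big)\qquad(n=0,1,2,\ldots),
\end{equation}
the $k$-th moment is bounded as well. Stationarity and Minkowski's inequality give the bound for all $I$, and Fatou's lemma gives it for local limits.
\end{proof}

For a locally finite multiset $\eta$, a number $L\gs1$ and a function $0\ls f\in C_c(\bR^{m-1})$ with $2\ls m\ls k$, define
\[
A_L=\frac{\eta([0,L])}{L},\qquad
Y_L(f)=\frac1L\sideset{}{^*}\sum_{p_1,\ldots,p_m\in\eta}\one_{[0,L]}(p_1)\,f(p_1-p_2,\ldots,p_1-p_m).
\]
We regard $A_L$ as the case $m=1$ of $Y_L(f)$, with $f=1$ and $\int f=1$. We write $\bE_N$ for the expectation when these quantities are evaluated at $\eta_N$. Thus $\bE_NY_L(f)=R_m(f,N)$ for all $L$, once $N$ is large in terms of $f$.

Suppose that $\eta_{N_i}$ converges to the local limit $\eta$. The quantities above are continuous functions of the configuration as long as it has no point at $0$ or $L$. For fixed $L$ they therefore converge jointly in distribution. By Lemma \ref{moment} and the ergodic theorem, for $\eta$ the limits
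\[
\Lambda=\lim_{L\to\infty}A_L,\qquad Y(f)=\lim_{L\to\infty}Y_L(f)
\]
exist almost surely, and also in $L^k$ and $L^{k/m}$ respectively. They are the conditional expectations of $A_1$ and $Y_1(f)$ given the translation invariant events. Consequently, almost surely on $\{Y(f)=0\}$ no tuple of $\eta$ gives $f$ a positive value, and almost surely on $\{\Lambda=0\}$ the multiset $\eta$ is empty. Finally, Lemma \ref{moment} makes $\eta_N([0,1])$ uniformly integrable, so $\bE\Lambda=1$.

\begin{lemma}\label{criterion}
If $\bE\Lambda^k\ls1$ for every local limit, then $\Lambda=1$ almost surely for every local limit, and $\xn$ is uniformly distributed.
\end{lemma}

\begin{proof}
The first claim follows from $\bE\Lambda=1$ and strict convexity. For $h\in C(\bT)$ and fixed $L$ we have
\[
\bE_N[h(u)A_L]=\frac1L\sum_{n\ls N}\int_{x_n-L/N}^{x_n}h(t)\dd t=\frac1N\sum_{n\ls N}h(x_n)+o(1).
\]
Hence
\[
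\Big|\frac1N\sum_{n\ls N}h(x_n)-\int_\bT h\Big|\ls\|h\|_\infty\,\bE_N|A_L-1|+o(1).
\]
Along a subsequence that has a local limit, the right-hand side tends to $\|h\|_\infty\bE|A_L-1|$. This tends to $0$ as $L\to\infty$. Every subsequence contains one of this kind, so the lemma follows.
\end{proof}

\section{Properties of the packing constant}

We first compute the packing constant of a cube, using the following result of de Bruijn and Erd\H{o}s \cite{dbe}.

\begin{thmC}
Let $d_n$ be the least distance between two of the first $n$ terms of a sequence in $\bT$. Then $\liminf nd_n\ls1/\log4$, and equality holds for the sequence $\log_2(2n-1)$ modulo $1$.
\end{thmC}

The same statement holds in $[0,1]$ with the usual distance. For the upper bound, multiply the sequence by $1-\ve$ and regard it as a sequence in $\bT$.

\begin{lemma}\label{cube}
We have $\kappa((-S,S)^r)=r/(S\log4)$.
\end{lemma}

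\begin{proof}
By scaling we may take $S=1$. Repeat each term of the extremal sequence in Theorem C exactly $r$ times. The first $N$ terms then occupy $\lceil N/r\rceil$ positions, with mutual distances at least $(r/\log4-o(1))/N$. This proves the lower bound.

Conversely, suppose that $y_1,\ldots,y_N$ are $(-c/N,c/N)^r$-free for all $N\gs N_0$. Choose successively $Q_{N_0}\subseteq Q_{N_0+1}\subseteq\cdots$ so that $Q_N$ is a maximal subset of $\{y_1,\ldots,y_N\}$ with mutual distances at least $c/N$. The open intervals of radius $c/N$ about the points of $Q_N$ cover the first $N$ terms, and each contains at most $r$ of them. Thus $|Q_N|\gs N/r$. Now list $\bigcup Q_N$ in order of appearance. For large $n$ the first $n$ points lie in $Q_{rn}$, so their mutual distances are at least $c/(rn)$. Theorem C gives $c\ls r/\log4$.
\end{proof}

For a general base $U$, fix $\sigma,\rho>0$ such that $(-\sigma,\sigma)^r\subseteq U\subseteq(-\rho,\rho)^r$. Lemma \ref{cube} shows that $0<\kappa(U)<\infty$. Note also that a $T^{-1}U$-free multiset has at most $r$ points in every half-open interval of length $\sigma/T$.

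The definition of $\kappa(U)$ concerns densities that are maintained at all large times. The next proposition shows that one cannot do better even on logarithmic average.

\begin{proposition}\label{average}
There is a constant $C=C(U)$ with the following property. Let $M\gs C$, $0<T_0<T_1$ and $\ell=M/T_0$. Let $(P_T)_{T_0\ls T\ls T_1}$ be an increasing family of multisets in $[0,\ell]$ such that each $P_T$ is $T^{-1}U$-free. Then
\[
\int_{T_0}^{T_1}\frac{|P_T|}{\ell T}\,\frac{\mathrm{d}T}{T}\ls\Big(1+\frac CM\Big)\kappa(U)\log\frac{M^2T_1}{T_0}.
\]
\end{proposition}

\begin{proof}
After replacing $P_T$ by $T_0P_{TT_0}$, we may assume that $T_0=1$ and $\ell=M$. Put $P_T=\emptyset$ for $T<1$ and $P_T=P_{T_1}$ for $T>T_1$. Then $P_T$ is $T^{-1}U$-free for all $T>0$. Let $Q=M^2T_1$. We assemble an infinite sequence from rescaled copies of this family.

Fix $n\gs1$ and divide $[0,1]$ into intervals $J_1,\ldots,J_n$ of length $1/n$. In $J_a$ we carry out rounds $i=0,1,2,\ldots$ as follows. Put $q=Q^{i+a/n}$, and take $\lfloor q/(n(M+2\rho))\rfloor$ disjoint open cells of length $(M+2\rho)/q$ in $J_a$. Discard the cells that contain a point placed in an earlier round. In each remaining cell place a translate of $q^{-1}P_{T_1}$, at distance at least $\rho/q$ from both ends. The points of this copy that correspond to $P_{T/q}$ are said to be \emph{present at time $T$}.

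Let $P_T^*$ be the finite multiset of all points present at time $T$. If two copies both contribute to $P^*_T$, then both have $q\ls T$, and the cell of one of them contains no point of the other. The copies are therefore at distance at least $\rho/T$. Hence a $T^{-1}U$-cluster of $P_T^*$ would lie in a single copy, and so $P_T^*$ is $T^{-1}U$-free.

Consider a round in $J_a$ with parameter $q$. All points of the earlier rounds in $J_a$ are present at time $T_1q/Q=q/M^2$. There are thus at most $r(q/(n\sigma M^2)+1)$ of them. For large $q$, it follows that the round places at least $(1-C_1/M)q/(nM)$ copies, where $C_1$ depends only on $U$.

Define $\phi$ on $(0,\infty)$ by $\phi(T)=|P_T|/(MT)$ on $[1,T_1]$, $\phi=0$ on $(T_1,Q)$, and $\phi(QT)=\phi(T)$. Counting only the latest round begun in each $J_a$, we obtain for all large $T$
\[
\frac{|P_T^*|}{T}\gs\Big(1-\frac{C_1}{M}\Big)\frac1n\sum_{a=1}^n\phi(TQ^{-a/n}).
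\]
The function $\phi$ has bounded variation on $[1,Q]$. As $n\to\infty$, the last average therefore tends, uniformly in $T$, to
\[
\bar\phi=\frac1{\log Q}\int_1^{T_1}\phi(T)\frac{\mathrm{d}T}T .
\]
So if $0<c<(1-C_1/M)\bar\phi$, we can choose $n$ such that $|P_T^*|\gs cT$ for all large $T$. List the points in order of appearance. For large $N$ the first $N$ of them lie in $P^*_{N/c}$, which is $\frac cNU$-free. Hence $\kappa(U)\gs(1-C_1/M)\bar\phi$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Throughout this section and the next we write
\[
j=r+1,\qquad\Omega=U\times\bR^{k-j},\qquad\psi(\alpha)=1-(1-\alpha)^{1-1/k}\quad(0\ls\alpha\ls1).
\]
The function $\psi$ is increasing and strictly convex, with $\psi(0)=0$ and $\psi'(0)=1-1/k$.

\subsection{The conditions are sufficient}
Assume that $\xn$ has Poissonian $k$-th order correlations on $\Omega$. We begin by evaluating the mixed moments in which one factor counts clusters.

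\begin{lemma}\label{product}
Let $m_1+\cdots+m_q=k$, where $m_1=j$ and all $m_i\gs1$. Let $0\ls f_i\in C_c(\bR^{m_i-1})$, with $f_1\in C_c(U)$. Then for $L\gs1$,
\[
\limsup_{N\to\infty}\Big|\bE_N\prod_{i=1}^qY_L(f_i)-\prod_{i=1}^q\int f_i\Big|\ll\frac1L .
\]
\end{lemma}

\begin{proof}
Expand the product as a sum over $q$ tuples, of lengths $m_1,\ldots,m_q$. The summand is the function $\Phi$ of $k$ variables obtained by multiplying the $q$ factors $L^{-1}\one_{[0,L]}f_i$. By \eqref{campbell}, the terms in which all $k$ members are different contribute $R_k(\widetilde\Phi,N)$. Here $\widetilde\Phi$ is the product of the $f_i$, evaluated at the relevant differences, and of $L^{-q}\{L-d\}^+$, where $d$ is the diameter of the set of first points of the $q$ tuples. This function is continuous, has compact support and contains the factor $f_1(y_1,\ldots,y_r)$. So it lies in $C_c(\Omega)$, and
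\[
R_k(\widetilde\Phi,N)\to\int\widetilde\Phi=\int\Phi=\prod_i\int f_i .
\]

Choose $C$ so that each $f_i$ is supported in $[-C,C]^{m_i-1}$. In each remaining term two tuples share a member, so their first points are within $2C$ of each other. This leaves $\cO(L^{q-1})$ possibilities for the integer parts $a_1,\ldots,a_q$ of the first points. By H\"older's inequality and Lemma \ref{moment}, each possibility contributes
\[
\ll L^{-q}\,\bE\prod_i\eta_N([a_i-C,a_i+C+1])^{m_i}\ll L^{-q}.\qedhere
\]
\end{proof}

The following dichotomy is where the condition $k\gs3j$ is used.

\begin{proposition}\label{dichotomy}
Let $k\gs3j$. Let $\eta$ be a local limit, and let $H$ be the event that $\eta$ is $U$-free.
\begin{itemize}
\item[(i)] If $0\ls g\in C_c(U)$ and $\int g=1$, then $Y(g)=\Lambda^j>0$ almost surely on $H^c$. In particular, almost surely on $H^c$, there is a $tU$-cluster in $\eta$ for every $t>0$.
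\item[(ii)] We have $\bE[\Lambda^k;H^c]\ls1$ and $\bE[\Lambda;H]\gs\psi(\bP(H))$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $0\ls f\in C_c(U)$. We expand the square below and apply Lemma \ref{product} to each of the three resulting terms. The main terms cancel, so
\[
\limsup_{N\to\infty}\bE_N\Big[Y_L(f)\big(Y_L(g)-A_L^j\big)^2A_L^{k-3j}\Big]\ll\frac1L .
\]
The integrand is nonnegative. Applying Fatou's lemma first along the subsequence defining $\eta$, and then as $L\to\infty$, we find that
\[
Y(f)\big(Y(g)-\Lambda^j\big)^2\Lambda^{k-3j}=0\qquad\text{almost surely.}
\]
Let $f$ run through a countable family for which the sets $\{f>0\}$ cover $U$. Almost surely on $H^c$ we have $\Lambda>0$, and $Y(f)>0$ for some $f$ in the family. This proves the first claim of (i). The second follows by taking a sequence of functions $g$ whose supports shrink to $0$.

In the same way, Lemma \ref{product} and Fatou's lemma give $\bE[Y(g)\Lambda^{k-j}]\ls1$. By (i), this implies $\bE[\Lambda^k;H^c]\ls1$. H\"older's inequality now gives $\bE[\Lambda;H^c]\ls\bP(H^c)^{1-1/k}$, and (ii) follows because $\bE\Lambda=1$.
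\end{proof}

To rule out the event $H$, we compare different initial segments of the sequence.

\begin{proposition}\label{nofree}
If \eqref{cond} holds, then $\bP(H)=0$ for every local limit.
\end{proposition}

\begin{proof}
Let $\eta$ be the local limit along $(N_i)$. We record the time at which each point appears, by setting
\[
\xi_N=\{(N(x_n+l-u),\,n/N): n\ls N,\ l\in\bZ\}\subseteq\bR\times[0,1].
\]
After passing to a subsequence, $\xi_{N_i}$ converges in distribution to a point process $\xi$. This process is stationary in the first coordinate, and its intensity is at most Lebesgue measure. For $0<T\ls1$, let $\xi^T$ be the multiset of first coordinates of those points of $\xi$ whose second coordinate is at most $T$.

For fixed $T$, almost surely no second coordinate equals $T$. Hence the dilate $T\xi^T$ is the limit in distribution of $\eta_{\lfloor TN_i\rfloor}$, and is itself a local limit. Write $\Lambda_T$ for its density, $H_T$ for the event that it is $U$-free, and $\alpha(T)=\bP(H_T)$. Since $\xi^1$ has the law of $\eta$, we must show that $\alpha(1)=0$.

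By Proposition \ref{dichotomy}(i), outside one null set the following holds for all rational $T$. If $H_T$ fails, then $\xi^T$ has $tU$-clusters for all $t>0$, and so $H_{T'}$ fails for all $T'\in[T,1]$. Moreover, $U$ is open, so if $H_T$ fails for a real $T<1$, then it fails for all slightly larger rational numbers. Outside that null set we therefore have
\begin{equation}\label{nested}
H_{T'}\subseteq H_T\qquad\text{for all real }0<T\ls T'\ls1 .
\end{equation}
In particular, $\alpha(T)$ increases to a limit $\alpha_0$ as $T$ decreases to $0$.

Fix $T_1\in(0,1]$. On $H_T$ we have $\Lambda_T\ls r/\sigma$. Thus Proposition \ref{dichotomy}(ii) gives, for $T\ls T_1$,
\begin{equation}\label{below}
\bE[\Lambda_T;H_{T_1}]\gs\bE[\Lambda_T;H_T]-\frac r\sigma\big(\alpha(T)-\alpha(T_1)\big)
\gs\psi(\alpha(T_1))-\frac r\sigma\big(\alpha_0-\alpha(T_1)\big).
\end{equation}
The event $H_{T_1}$ is translation invariant, so $\bE[\xi^T([0,\ell])/(\ell T);H_{T_1}]$ does not depend on $\ell$. Letting $\ell\to\infty$ shows that it equals $\bE[\Lambda_T;H_{T_1}]$.

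Now let $0<T_0<T_1$, let $M$ be large and put $\ell=M/T_0$. By \eqref{nested}, on $H_{T_1}$ we may apply Proposition \ref{average} to $P_T=\xi^T\cap[0,\ell]$. Taking expectations yields
\[
\int_{T_0}^{T_1}\bE[\Lambda_T;H_{T_1}]\,\frac{\mathrm{d}T}T\ls\alpha(T_1)\Big(1+\frac CM\Big)\kappa(U)\log\frac{M^2T_1}{T_0}.
\]
We insert \eqref{below} and divide by $\log(T_1/T_0)$. Letting $T_0\to0$, then $M\to\infty$, and finally $T_1\to0$, we arrive at
\[
\psi(\alpha_0)\ls\kappa(U)\alpha_0\ls(1-1/k)\alpha_0 .
\]
But $\psi(\alpha)>(1-1/k)\alpha$ for $0<\alpha\ls1$. Hence $\alpha_0=0$, and so $\alpha(1)=0$.
\end{proof}

Under \eqref{cond}, Propositions \ref{dichotomy}(ii) and \ref{nofree} show that $\bE\Lambda^k\ls1$ for every local limit. By Lemma \ref{criterion}, the sequence is uniformly distributed.

\subsection{The condition on $\kappa(U)$ is necessary}\label{seckappa}
We compress a Poissonian sequence into a shorter interval and fill the rest of the circle with points that the window does not see. A compression is also used in the proof of Theorem B in \cite{hzweak}.

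Let $(z_n)$ be a typical realisation of independent uniform random variables in $[0,1]$. It has Poissonian $k$-th order correlations \cite[Appendix B]{hz}. The probability that at least $m$ of the first $n$ terms lie within $s/n$ of an integer is at most $(2s)^m/m!$. By the Borel--Cantelli lemma, we may therefore assume that for each $s$ there are only $\cO(\log n)$ such terms.

Let $0<\alpha<1$ and $q=(1-\alpha)^{1-1/k}$, and let $(v_n)$ be any sequence in a compact subinterval of $(1-\alpha,1)$. Interlace $((1-\alpha)z_n)$ and $(v_n)$ into a sequence $\xn$, so that $\lfloor qN\rfloor$ of the first $N$ terms come from the former. As $q>1-\alpha$, the sequence $\xn$ is not uniformly distributed.

Fix $f\in C_c(\bR^{k-1})$. For large $N$, no tuple containing terms of both kinds contributes to $R_k(f,N)$. Compressing $(z_n)$ destroys only the $\cO(\log^kN)$ relevant tuples that wrap around $0$. The contribution of the terms of the first kind therefore tends to
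\begin{equation}\label{compress}
q\int f\Big(\frac{1-\alpha}{q}\,y\Big)\dd y=\frac{q^k}{(1-\alpha)^{k-1}}\int f=\int f .
\end{equation}

Now suppose that $\kappa(U)>1-1/k$. Take $c>1-1/k$ and a sequence $(y_n)\subseteq[0,1]$ whose first $n$ terms are $\frac cnU$-free for large $n$. Since $\psi'(0)<c$, we can choose $0<\alpha'<\alpha<1$ with $1-q=\psi(\alpha)<c\alpha'$. Let $(v_n)$ be a suitable translate of $(\alpha'y_n)$. For large $N$, the number $n=N-\lfloor qN\rfloor$ of terms of the second kind is at most $c\alpha'N$. These terms are $\frac{c\alpha'}{n}U$-free, and hence $\frac1NU$-free. They contribute nothing to $R_k(f,N)$ when $f\in C_c(\Omega)$. By \eqref{compress}, $\xn$ satisfies \eqref{poisson}, so $\Omega$ does not force uniform distribution.

\subsection{The condition $k\gs3r+3$ is necessary}\label{secorder}
We need a way of producing sequences whose correlations are prescribed small perturbations of the Poissonian ones. Suppose that, for each $M\in\{1,3,9,\ldots\}$ and $1\ls T\ls3$, we are given a symmetric Borel function $w_{M,T}$ on the tuples of at most $2k$ points of $\bT$. Consider the following conditions.
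\begin{itemize}
\item[(a)] $w_{M,T}=1$ for $1\ls T\ls2$ and for $T=3$.
\item[(b)] $w_{M,T}(\bx)$ is continuously differentiable in $T$, and $|\partial_Tw_{M,T}(\bx)|\ls\ve_0$.
\item[(c)] $w_{M,T}(\bx,\bx')=w_{M,T}(\bx)w_{M,T}(\bx')$ whenever every point of $\bx$ is at distance greater than $C/M$ from every point of $\bx'$.
\item[(d)] On single points, $\int_\bT w_{M,T}(x)\dd x=1$.
\end{itemize}
We write $w_\tau=w_{M,\tau/M}$ for $M\ls\tau\ls3M$. The next proposition is proved in the Appendix.

\begin{proposition}\label{realise}
Given $k$ and $C>0$, there is $\ve_0>0$ such that, whenever \textup{(a)--(d)} hold, some sequence $\xn$ has the following properties. For every arc $J$, every $2\ls m\ls k$ and every $f\in C_c(\bR^{m-1})$, as $N\to\infty$,
\begin{gather}
\frac1N\#\{n\ls N:x_n\in J\}=\int_Jw_N(x)\dd x+o(1),\label{real1}\\
R_m(f,N)=\int f(y)\int_\bT w_N\Big(x,x-\frac{y_1}N,\ldots,x-\frac{y_{m-1}}N\Big)\dd x\dd y+o(1).\label{real2}
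\end{gather}
\end{proposition}

Fix $S$ with $U\subseteq(-S,S)^r$. Given $M$, a \emph{clump} in a tuple $\bx$ is a set of $j$ of its entries with mutual distances at most $2S/M$. Let $\nu(\bx)$ be the largest number of disjoint clumps in $\bx$. Fix a smooth function $\chi\gs0$ supported in $(2,3)$ with $\chi(5/2)=1$, and put $a=\ve\chi(T)$ for a small $\ve>0$. Define
\[
\theta=\frac{2}{(1+a)^k+(1-a)^k},\qquad z_{\pm1}=\theta\pm\sqrt{\theta(1-\theta)} .
\]
These numbers are chosen so that
\begin{equation}\label{twomoments}
\frac{z_1+z_{-1}}2=\frac{z_1^2+z_{-1}^2}2=\theta .
\end{equation}
The quotient $(1-\theta)/a^2$ extends smoothly to $a=0$, with value $\binom k2$. Hence $z_{\pm1}$ are smooth functions of $a\gs0$, equal to $1$ at $a=0$.

Divide $\bT$ into four arcs $J_{b,c}$ of length $1/4$, indexed by $b,c\in\{\pm1\}$. Let $\bx_{b,c}$ be the part of $\bx$ that lies in $J_{b,c}$, and set
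\[
w_{M,T}(\bx)=\prod_{b,c}(1+ba)^{|\bx_{b,c}|}\,z_c^{\,\nu(\bx_{b,c})}.
\]
Condition (a) is clear, and (b) holds when $\ve$ is small. Condition (c) holds with $C=2S$, since no clump meets both groups. A single point contains no clump because $j\gs2$, and this gives (d). Let $\xn$ be the sequence provided by Proposition \ref{realise}. By \eqref{real1}, along $N=\lfloor5M/2\rfloor$ the proportion of terms in $J_{1,1}$ tends to $(1+\ve)/4$. So $\xn$ is not uniformly distributed.

Suppose now that $k<3j$. Let $f\in C_c(\Omega)$, $y\in\operatorname{supp}f$ and $M\ls N\ls3M$. The first $j$ entries of the $k$-tuple in \eqref{real2} form a clump, and there is no room for three disjoint clumps. The value $\nu$ of this tuple, which does not depend on $x$, is therefore $1$ or $2$. Except for $x$ in a set of measure $\cO(1/N)$, the tuple lies in a single arc. By \eqref{twomoments}, the inner integral in \eqref{real2} equals
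\[
\frac{(1+a)^k+(1-a)^k}{2}\cdot\frac{z_1^\nu+z_{-1}^\nu}{2}+\cO\Big(\frac1N\Big)=1+\cO\Big(\frac1N\Big).
\]
Thus $\xn$ satisfies \eqref{poisson}, and $\Omega$ does not force uniform distribution. This completes the proof of Theorem \ref{main2} and, by Lemma \ref{cube}, that of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{lower}}

(i) Let $2\ls m\ls k-j$ and $0\ls h\in C_c(\bR^{m-1})$. It suffices to prove that $R_m(h,N_i)\to\int h$ along every subsequence $(N_i)$ that has a local limit. Choose $0\ls f\in C_c(U)$ with $\int f=1$ and $f(0)>0$. By Propositions \ref{dichotomy} and \ref{nofree} and Lemma \ref{criterion}, the local limit satisfies $Y(f)=\Lambda=1$ almost surely.

Let $A$, $B$ and $Z$ denote $A_{L_i}$, $Y_{L_i}(f)$ and $Y_{L_i}(h)$, evaluated at $\eta_{N_i}$. If $L_i\to\infty$ slowly enough, then $A\to1$ and $B\to1$ in probability, and Lemma \ref{product} gives
\begin{equation}\label{diag}
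\bE[BA^{k-j}]\to1,\qquad\bE[ZBA^{k-j-m}]\to\int h .
\end{equation}
Our aim is to remove the factor $BA^{k-j-m}$ from the second relation.

The nonnegative variables $BA^{k-j}$ tend to $1$ in probability and their means tend to $1$, so they are uniformly integrable. Choose $s>0$ such that $f$ has a positive lower bound on $[-s,s]^r$. Divide $[0,L_i]$ into $\lceil L_i/s\rceil$ equal intervals, containing $n_1,n_2,\ldots$ points. By convexity and by \eqref{falling} with $j$ in place of $k$,
\[
A^j\ll\frac1{L_i}\sum_an_a^j\ll1+B .
\]
It follows that $A^k\ll1+BA^{k-j}$. Hence $A^k$ is uniformly integrable, and $A\to1$ in $L^k$.

Next, let $C$ be large in terms of the supports of $f$ and $h$, and put
\[
D=\frac1{L_i}\sum_{p\in\eta_{N_i}\cap[0,L_i]}\eta_{N_i}([p-C,p+C])^{k-1}.
\]
Lemma \ref{moment} gives $\bE D\ll1$. Up to a constant, $B$ is bounded by the same sum with exponent $j-1$. H\"older's inequality for the sum over $p$ therefore yields
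\[
B^{k/j}\ll(A^k)^{\delta}D^{1-\delta},\qquad\text{where }\delta=\frac{k-j}{j(k-1)}\in(0,1).
\]
Thus $\bE[B^{k/j};F]\ll\bE[A^k;F]^\delta$ for every event $F$. So $B^{k/j}$ is uniformly integrable, and $B\to1$ in $L^{k/j}$. The same estimate with $m$ in place of $j$ shows that $Z$ is bounded in $L^{k/m}$. By H\"older's inequality, $BA^{k-j-m}\to1$ in the dual space $L^{k/(k-m)}$. Now \eqref{diag} gives
\[
R_m(h,N_i)=\bE Z=\bE[ZBA^{k-j-m}]+o(1)\to\int h .
\]

(ii) We keep $S$, $a=\ve\chi(T)$ and the notion of a clump from Section \ref{secorder}. Put $n=k-r$, so that $k/2<n<k$. Call an $n$-tuple \emph{spread} if all its mutual distances lie in $(2S/M,3kS/M)$, and let $e(\bx)$ be the number of spread $n$-element subtuples of $\bx$. Define
\[
\gamma(\bx)=\begin{cases}
1&\text{if }|\bx|=1,\\
a&\text{if $\bx$ is a spread $n$-tuple},\\
-a\,e(\bx)&\text{if $|\bx|=k$ and $\bx$ contains a clump},\\
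0&\text{otherwise},
\end{cases}
\qquad w_{M,T}(\bx)=\sum_\pi\prod_{I\in\pi}\gamma(\bx_I),
\]
where $\pi$ runs over the partitions of the index set of $\bx$.

A clump and a spread subtuple share at most one entry. Since $n+j=k+1$, in a $k$-tuple they share exactly one entry and together exhaust the tuple. Hence $\gamma$ vanishes on all tuples of diameter greater than $(3k+2)S/M$, which gives (c) with $C=(3k+2)S$. Conditions (a) and (d) are clear, and (b) holds for small $\ve$. Let $\xn$ be the sequence from Proposition \ref{realise}.

As $2n>k$, on tuples of length at most $k$ we have $w_{M,T}=1+a\,e$, except on $k$-tuples containing a clump, where $w_{M,T}=1$. By \eqref{real2}, the sequence has Poissonian $k$-th order correlations on $\Omega$.

Finally, let $n\ls m\ls k$, and let $f\gs0$ be a nonzero continuous function supported very close to $\frac{15}2S\cdot(1,2,\ldots,m-1)$. For large $N=\lfloor5M/2\rfloor$, consecutive entries of the tuples in \eqref{real2} are approximately $3S/M$ apart. These tuples contain no clump and have $e\gs1$. Hence $\limsup R_m(f,N)\gs(1+\ve)\int f$, and the correlations of order $m$ are not Poissonian. \qed

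\section{Proof of Theorem \ref{thin}}

(i) A bounded window lies in a cube, which does not force uniform distribution by Theorem \ref{main} with $r=k-1$. If $0\notin\Omega$, use the construction of Section \ref{seckappa} with a constant sequence $(v_n)$. The terms of the second kind contribute nothing when $f(0)=0$. So \eqref{compress} shows that \eqref{poisson} holds, although the sequence is not uniformly distributed.

(ii) Fix $0<c<1$ and put $\Omega_c=\bigcup_{c\ls t\ls1}t\Omega$. Let $c\ls t\ls1$, $0\ls f\in C_c(t\Omega)$ and $N'=\lceil N/t\rceil$. The first $N$ terms are among the first $N'$, so
\[
R_k(f,N)\ls\frac{N'}N\,R_k\Big(f\Big(\frac N{N'}\,\cdot\Big),N'\Big).
\]
The functions on the right converge uniformly to $f(t\,\cdot)$, and for large $N$ they are supported in a fixed compact subset of $\Omega$. The right-hand side therefore tends to $t^{-k}\int f$. A partition of unity now gives $\limsup R_k(f,N)\ls c^{-k}\int f$ for all $0\ls f\in C_c(\Omega_c)$. By approximation from above, the same holds for the characteristic function of a closed cube
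\[
B=\prod_{i=1}^{k-1}[a_i,a_i+L+1]\subseteq\Omega_c .
\]

Put $I_i=[-a_i-L,-a_i]$. If $p_0\in[0,1]$ and $p_i\in I_i$ for $1\ls i<k$, then $(p_0-p_i)_i\in B$. Choosing these points one at a time, and using \eqref{campbell} and Fatou's lemma, we see that every local limit $\eta$ satisfies
\[
\bE\Big[\eta([0,1])\prod_{i=1}^{k-1}\frac{\{\eta(I_i)-k\}^+}{L}\Big]\ls c^{-k}\Big(1+\frac1L\Big)^{k-1}.
\]
By stationarity, $\eta(I_i)/L-\Lambda$ has the law of $A_L-\Lambda$, wherever $I_i$ lies. So each quotient in the product tends to $\Lambda$ in $L^k$ as $L\to\infty$. By hypothesis $L$ can be taken arbitrarily large, and we obtain
\[
\bE\Lambda^k=\bE[\eta([0,1])\Lambda^{k-1}]\ls c^{-k}.
\]
It remains to let $c\to1$ and apply Lemma \ref{criterion}. \qed

\section*{Appendix: Sequences with prescribed correlations}

We prove Proposition \ref{realise} by constructing a random subset of $\bT\times(0,\infty)$ and listing its points according to their second coordinate.

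Recall that a point process has correlation functions $\varrho$ with respect to a measure $\mu$ if $\bE\sum^*\Phi(p_1,\ldots,p_n)=\int\Phi\varrho\dd\mu^n$ for all $\Phi\gs0$. Only orders $n\ls2k$ will concern us. The \emph{cumulants} $\gamma$ of $\varrho$ are defined recursively by $\varrho(\bx)=\sum_\pi\prod_{I\in\pi}\gamma(\bx_I)$, where $\pi$ runs over partitions. Cumulants add under superposition of independent processes. They vanish on a tuple that splits into two nonempty groups across which $\varrho$ factorises on all subtuples.

\medskip\noindent\textbf{Step 1: Finite processes.}
Let $\mu$ be a non-atomic measure of total mass $2$. We claim that any symmetric Borel functions $\varrho_n=1+d_n$, $1\ls n\ls2k$, with $|d_n|\ls e^{-4}$ are correlation functions of a finite point process. The proof is by inclusion--exclusion, which is used for such realisability problems in \cite{as,kls}.

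Put $d_n=0$ for $n=0$ and for $n>2k$, and define
\[
J_n(\mathbf z)=e^{-2}+\sum_{m\gs0}\frac{(-1)^m}{m!}\int d_{n+m}(\mathbf z,\mathbf z')\dd\mu^m(\mathbf z').
\]
Then $J_n\gs e^{-2}-e^{-4}e^2=0$, and the binomial theorem gives
\[
\sum_{m\gs0}\frac1{m!}\int J_{n+m}(\mathbf z,\mathbf z')\dd\mu^m(\mathbf z')=1+d_n(\mathbf z).
\]
For $n=0$ this says that the measures $J_m\,\mathrm{d}\mu^m/m!$ on $m$-point configurations together form a probability measure. For $n\gs1$ the left-hand side is its $n$-th correlation function. This proves the claim.

\medskip\noindent\textbf{Step 2: A process on $\bT\times(0,\infty)$.}
Let $D=\lceil2kC\rceil+1$, and let $M_0>2D$ be a power of $3$. We construct a process with the following property. For every $\tau\gs M_0$, the projection $\Pi_\tau$ to $\bT$ of its points in $\bT\times(0,\tau]$ has correlation functions $\tau^nw_\tau$, $n\ls2k$, with respect to Lebesgue measure.

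On $\bT\times(0,M_0]$ take a Poisson process of intensity $1$. Suppose that the construction has reached a power $M$ of $3$. By (a), the cumulants of $\Pi_M$ with respect to $M\,\mathrm{d}x$ are $1$ for $n=1$ and $0$ for $2\ls n\ls2k$. On $\bT\times(M,3M]$ we use the coordinates $x$ and $t=\tau/M$. Let $\gamma_T$ be the cumulants of $w_{M,T}$, and define on $n$-tuples
\[
v(\bx,\mathbf t)=\frac{\partial_T\big(T^n\gamma_T(\bx)\big)}{n(T-1)^{n-1}}\bigg|_{T=\max t_i}.
\]
For $n\gs2$ the numerator vanishes when $T\ls2$. So by (a) and (b), we have $v=1+\cO(\ve_0)$ for $n=1$ and $v=\cO(\ve_0)$ for $n\gs2$. By (c), $v$ vanishes unless $\bx$ lies in an arc of length $(n-1)C/M$.

Consider the overlapping arcs $K_b=[b/M,(b+D)/M)$ for $0\ls b<M$. Let $\beta(\bx)$ be the number of them that contain all entries of $\bx$. Then $\beta=D$ on single points, and $\beta\gs1$ wherever $v\neq0$. Give $K_b\times(1,3]$ the measure $\mu=(M/D)\,\mathrm{d}x\,\mathrm{d}t$, of mass $2$, and prescribe on it the cumulants $D^nv/\beta$. The corresponding correlation functions are $1+\cO(\ve_0)$, with a constant depending only on $k$ and $C$. For small $\ve_0$, Step 1 provides a process with these correlation functions.

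Superpose these $M$ processes, taken independent of each other and of the earlier ones. The superposition has cumulants $v$ with respect to $M\,\mathrm{d}x\,\mathrm{d}t$. Its points with $t\ls T$ thus project to a process whose cumulants with respect to $M\,\mathrm{d}x$ are
\[
\int_{(1,T]^n}v(\bx,\mathbf t)\dd\mathbf t=T^n\gamma_T(\bx)-\gamma_1(\bx).
\]
Since $\gamma_1$ coincides with the cumulants of $\Pi_M$, the process $\Pi_{TM}$ has cumulants $T^n\gamma_T$. Its correlation functions with respect to Lebesgue measure are therefore $(TM)^nw_{M,T}$. This completes the induction.

\medskip\noindent\textbf{Step 3: Mean and variance.}
For $2\ls m\ls k$ and a bounded Borel function $f$ on $\bR^{m-1}$ with compact support, put
\[
Z_\tau(f)=\sideset{}{^*}\sum_{p_1,\ldots,p_m\in\Pi_\tau}f\big(\tau(\!(p_1-p_2)\!),\ldots,\tau(\!(p_1-p_m)\!)\big).
\]
For large $N$, the main term of \eqref{real2} is $\bE Z_N(f)/N$. We claim that $\operatorname{Var}Z_\tau(f)\ll\tau$.

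In $\bE Z_\tau(f)^2$, a pair of tuples with a common member consists of $n<2m$ points within $\cO(1/\tau)$ of each other. Such pairs contribute $\cO(\tau^n\tau^{-(n-1)})=\cO(\tau)$. For pairs without a common member we use the correlation function of order $2m$. By (c), the resulting integrand agrees with that of $(\bE Z_\tau(f))^2$ unless all $2m$ points are within $\cO(1/\tau)$ of each other. That region again contributes $\cO(\tau)$, which proves the claim. In the same way, $\operatorname{Var}\Pi_\tau(J)\ll\tau$ for every arc $J$.

By Chebyshev's inequality and the Borel--Cantelli lemma, we can fix a realisation such that, as $\tau\to\infty$ through the perfect squares,
\[
Z_\tau(f)=\bE Z_\tau(f)+o(\tau),\qquad\Pi_\tau(J)=\tau\int_Jw_\tau+o(\tau).
\]
Here $f$ ranges over the rational linear combinations of characteristic functions of rational rectangles, and $J$ over the rational arcs, including $\bT$. We may also assume that the second coordinates of the points are distinct, since the two-point correlation measure is absolutely continuous.

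\medskip\noindent\textbf{Step 4: The sequence.}
List the points as $(x_n,\tau_n)$ with $\tau_1<\tau_2<\cdots$. By (d) and Step 3, $\tau_N\sim N$. Let $\tau^-\ls\tau_N<\tau^+$ be consecutive squares, so that $\tau^\pm\sim N$. By (a) and (b), $w_{\tau^\pm}-w_N\to0$ uniformly. Since $\Pi_{\tau^-}\subseteq\{x_1,\ldots,x_N\}\subseteq\Pi_{\tau^+}$, we obtain \eqref{real1} for rational arcs, and then for all arcs because $w$ is bounded.

Let $0\ls f\in C_c(\bR^{m-1})$ and $\delta>0$. Choose nonnegative rational step functions $f^\pm$ with $\int(f^+-f^-)<\delta$, such that $f^-(ty)\ls f(y)\ls f^+(ty)$ for all $y$ and all $t$ close to $1$. For large $N$,
\[
Z_{\tau^-}(f^-)\ls NR_m(f,N)\ls Z_{\tau^+}(f^+).
\]
Write the expectations of the outer terms as integrals over $\bT^m$. Since $w$ is bounded and $w_{\tau^\pm}-w_N\to0$ uniformly, both equal $\bE Z_N(f)+\cO(\delta N)+o(N)$. As $\delta$ is arbitrary, \eqref{real2} follows for $f\gs0$, and by linearity for all $f$. \qed

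\end{document}
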